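\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\kk}{\kappa^\kappa}
\newcommand{\klk}{\kappa^{{<}\kappa}}
\newcommand{\dlk}{2^{{<}\kappa}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\cc}{{}^\frown}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\thru}{{\uparrow}}
\newcommand{\xg}{x_{gen}}
\newcommand{\q}[1]{\ulcorner #1\urcorner}

\title{Cohen $\kappa$-Reals from Tree Forcings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khomskii, Koelbing, Laguzzi and Wohofsky showed that generalized Laver forcings add Cohen $\kappa$-reals. Assuming $\klk=\kappa$, they showed the same for every ${<}\kappa$-distributive tree forcing whose generic has a dominating image under a continuous function of the ground model. We give a short, self-contained proof of these results. The Cohen $\kappa$-real is read off the generic branch itself, and the dominating $\kappa$-real only selects the places at which to read. The distributivity assumption turns out to be unnecessary.
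\end{abstract}

\section{Introduction}

On the classical Baire space, a dominating real can be added without a Cohen real, and Laver forcing is the standard way to do it. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} asked whether this is also possible on $\kk$, for $\kappa$ regular and uncountable. Such a forcing would be the natural tool for making the bounding number $\mathfrak b_\kappa$ larger than the covering number of the $\kappa$-meager ideal.

Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW} ruled out the obvious candidates in three main theorems. The first says that forcing with $\kappa$-Laver trees adds a Cohen $\kappa$-real. The other two assume $\klk=\kappa$. The second extends the conclusion to pseudo-$\kappa$-Laver trees. The third extends it to all ${<}\kappa$-distributive tree forcings for which a ground-model continuous image of the generic is dominating.

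Most of the work in \cite{KKLW} goes into the third theorem. The dominating $\kappa$-real is converted into a strongly dominating one, from which a Cohen $\kappa$-real is decoded with the help of two infinite games. For this to succeed, the tree of possible initial segments of the converted real must be closed under limits. Continuous images need not preserve this property, so the continuous function and the conversion both have to be redesigned \cite[Lemmas 5.7 and 5.9]{KKLW}.\footnote{Numbered references to \cite{KKLW} follow the arXiv version.}

\bigskip
In this paper we reprove all three theorems (Theorems \ref{main1}, \ref{main2} and \ref{main3}), the last without distributivity. The new idea is to use the dominating $\kappa$-real only to \emph{mark} certain initial segments of the generic, and to decode from those initial segments. Every limit is then taken inside a forcing condition, which is limit-closed by definition. We need no games, elementary submodels, strongly dominating reals or interpretation trees, and the continuous function is left as it is.

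Several ingredients are borrowed. Coding by the stationary set that contains the supremum of an $\omega$-block comes from \cite{KKLW}, as does evaluating the dominating function at codes of nodes. Stationary sets indexed by $\dlk$ were used earlier by Laguzzi \cite{Laguzzi}. The closure argument in Lemma \ref{steer} is of a kind familiar for trees of height $\omega$ (compare \cite{RS}). The removal of nodes in Lemma \ref{remove} is the usual rank argument for closed games; it takes the place of the domination game of \cite{GRSS} used in \cite[Lemma 4.7]{KKLW}. For the first two theorems our proof is a shortened form of the original one. The main gain is in the third.

\bigskip
Section \ref{coding} sets up the coding for an arbitrary set of marked nodes and obtains the first two theorems by marking every node. Section \ref{dominating} obtains the third by a different choice of marks. Apart from basic facts on forcing and clubs, the only result we quote is the splitting of stationary sets.

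\section{Preliminaries and definitions}

Throughout, $\kappa$ is regular and uncountable in the ground model $V$. The sets $\klk$ and $\dlk$ are always those of $V$, and elements of $\klk$ are called \emph{nodes}. We write $\sigma\subset\tau$ if $\sigma$ is a proper initial segment of $\tau$. A \emph{tree} is a nonempty set of nodes closed under initial segments. It is \emph{limit-closed} if it contains the union of each of its chains of size ${<}\kappa$. For $\sigma\in T$, the tree $T\thru\sigma$ consists of the nodes of $T$ comparable with $\sigma$.

\begin{Def}
In an extension of $V$, a function $d:\kappa\to\kappa$ is a \emph{dominating $\kappa$-real} if for each $g\in\kk\cap V$ there is $\alpha_0<\kappa$ such that $g(\alpha)\le d(\alpha)$ for all $\alpha>\alpha_0$. A function $c:\kappa\to2$ is a \emph{Cohen $\kappa$-real} if each dense $D\subseteq\dlk$ in $V$ contains an initial segment of $c$.
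\end{Def}

\begin{Def}
A \emph{tree forcing} is a set $\IP$ of limit-closed trees without maximal nodes, ordered by inclusion, such that $T\thru\sigma\in\IP$ whenever $\sigma\in T\in\IP$.\footnote{The absence of maximal nodes is tacit in \cite{KKLW}, where the generic is taken to be a $\kappa$-real.}
\end{Def}

A condition has nodes of every length below $\kappa$, so densely many conditions have just one node of a given length. Hence the trees in a generic filter have a unique common branch $\xg:\kappa\to\kappa$. The proper initial segments of $\xg$ belong to $V$, and $T\thru\sigma$ forces $\sigma\subset\xg$.

\begin{Def}
A \emph{$\kappa$-Laver tree} is a limit-closed tree in which the stem and all nodes above it have $\kappa$ many one-step extensions. A \emph{short $\kappa$-Laver tree} is a tree $L\subseteq\kappa^{<\omega}$ with the same splitting property. A limit-closed tree $T$ is a \emph{pseudo-$\kappa$-Laver tree} if each of its nodes has an extension $\tau$ for which $\{s\in\kappa^{<\omega}:\tau\cc s\in T\}$ is a short $\kappa$-Laver tree.
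\end{Def}

As in \cite{KKLW}, a continuous function $f$ of the ground model is given by a map $h:\klk\to\klk$ in $V$ which is \emph{monotone}, i.e., $\sigma\subseteq\tau$ implies $h(\sigma)\subseteq h(\tau)$. The value $f(\xg)$ is $\bigcup_{\sigma\subset\xg}h(\sigma)$.

Finally, by Solovay's theorem \cite[Theorem 8.10]{Jech}, the set $\{\delta<\kappa:\operatorname{cf}(\delta)=\omega\}$ is the union of $\kappa$ many pairwise disjoint stationary sets.

\section{Coding along marked nodes}\label{coding}

Fix a set $K\subseteq\klk$ in $V$, and call its elements \emph{marked}. We measure a node by its \emph{norm}
\[
\|\sigma\|:=\sup\bigl(\{\len(\sigma)\}\cup\ran(\sigma)\bigr)<\kappa .
\]
Note that $\sigma\subseteq\tau$ implies $\|\sigma\|\le\|\tau\|$.

\begin{Def}
If $\sigma\subset\tau$ are marked and no marked node lies strictly between them, then $\tau$ is a \emph{$K$-successor} of $\sigma$. A nonempty set $B\subseteq K$ is a \emph{$K$-Laver set} if for all $\sigma\in B$ and $\gamma<\kappa$, some $K$-successor of $\sigma$ lies in $B$ and has norm at least $\gamma$.
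\end{Def}

Fix also a nonempty alphabet $A\subseteq\dlk$ of size at most $\kappa$. By Solovay's theorem, we can choose $\chi:\kappa\to A$ taking each value on a stationary set of ordinals of cofinality $\omega$.

\begin{Def}
Given a node $\sigma$, list its marked proper initial segments in increasing order as $\langle\rho_i:i<\omega\cdot\lambda+m\rangle$, where $m<\omega$. The \emph{blocks} of $\sigma$ are the sequences $\langle\rho_{\omega\cdot\alpha+n}:n<\omega\rangle$ for $\alpha<\lambda$. Let $\delta_\alpha:=\sup_n\|\rho_{\omega\cdot\alpha+n}\|$, and let $\pi(\sigma)$ be the concatenation of $\langle\chi(\delta_\alpha):\alpha<\lambda\rangle$.
\end{Def}

The map $\pi$ is monotone, and its values lie in $\dlk$ because $\kappa$ is regular. Put $\pi(\xg):=\bigcup_{\sigma\subset\xg}\pi(\sigma)$. Since $T\thru\tau$ forces $\pi(\tau)\subseteq\pi(\xg)$, a condition $T_0$ of a tree forcing forces $\pi(\xg)$ to be a Cohen $\kappa$-real provided that
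\begin{equation}\label{dense}
\text{for all $T\le T_0$ and all dense $D\subseteq\dlk$ there is $\tau\in T$ with $\pi(\tau)\in D$.}
\end{equation}
The next lemma lets us append any letter to the output of $\pi$.

\begin{Lem}\label{steer}
Let $T$ be a limit-closed tree and $B\subseteq T$ a $K$-Laver set. For all $\sigma\in B$ and $u\in A$ there is $\tau\in T$ extending $\sigma$ with $\pi(\tau)=\pi(\sigma)\cc u$.
\end{Lem}

\begin{proof}
Choose $\sigma_s\in B$ for $s\in\kappa^{<\omega}$ so that $\sigma_\varnothing=\sigma$ and $\sigma_{s\cc\langle\gamma\rangle}$ is a $K$-successor of $\sigma_s$ of norm at least $\gamma$. Club many $\delta<\kappa$ satisfy $\|\sigma_s\|<\delta$ for all $s\in\delta^{<\omega}$. Take such a $\delta$ of cofinality $\omega$ with $\chi(\delta)=u$, and let $\eta:\omega\to\delta$ be cofinal. Then $\tau:=\bigcup_n\sigma_{\eta\till n}$ lies in $T$, and
\[
\eta(n)\le\|\sigma_{\eta\till(n+1)}\|<\delta\qquad\text{for all }n.
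\]
The marked proper initial segments of $\tau$ are those of $\sigma$, followed by the $\sigma_{\eta\till n}$. So $\tau$ has exactly one more block than $\sigma$, and the norms in that block have supremum $\delta$.
\end{proof}

\begin{Cor}\label{criterion}
Assume $\klk=\kappa$ and take $A=\dlk$. Let $T_0$ be a condition in a tree forcing. If every $T\le T_0$ contains a $K$-Laver set, then $T_0$ forces that $\pi(\xg)$ is a Cohen $\kappa$-real.
\end{Cor}

\begin{proof}
Given $T$ and $D$ as in \eqref{dense}, pick $\sigma$ in a $K$-Laver subset of $T$, pick $u$ with $\pi(\sigma)\cc u\in D$, and apply Lemma \ref{steer}.
\end{proof}

For the first two theorems we take $K=\klk$. The $K$-successors of $\sigma$ are then the nodes $\sigma\cc\langle\beta\rangle$, and $\|\sigma\cc\langle\beta\rangle\|\ge\beta$. The first theorem has no hypothesis on $\klk$, so we write one bit at a time.

\begin{Thm}[Main Theorem 1]\label{main1}
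Every tree forcing consisting of $\kappa$-Laver trees adds a Cohen $\kappa$-real.
\end{Thm}

\begin{proof}
Take $A=\{\langle0\rangle,\langle1\rangle\}$, and let $T$ and $D$ be as in \eqref{dense}. The nodes of $T$ extending $\sigma:=\stem(T)$ form a $K$-Laver set. Choose $u\in\dlk$ with $\pi(\sigma)\cc u\in D$. Starting from $\tau_0=\sigma$, build an increasing sequence $\langle\tau_i:i\le\len(u)\rangle$ in $T$ with $\pi(\tau_i)=\pi(\sigma)\cc(u\till i)$. At successor steps use Lemma \ref{steer}. At a limit $i$ take the union. Each earlier successor step added a block, so no block is cofinal in $\tau_i$, and therefore $\pi(\tau_i)=\bigcup_{j<i}\pi(\tau_j)$. The node $\tau_{\len(u)}$ witnesses \eqref{dense}.
\end{proof}

\begin{Thm}[Main Theorem 2]\label{main2}
If $\klk=\kappa$, then every tree forcing consisting of pseudo-$\kappa$-Laver trees adds a Cohen $\kappa$-real.
\end{Thm}

\begin{proof}
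Each condition $T$ has a node $\tau$ for which $L:=\{s\in\kappa^{<\omega}:\tau\cc s\in T\}$ is a short $\kappa$-Laver tree. Then $\{\tau\cc s:\stem(L)\subseteq s\in L\}$ is a $K$-Laver subset of $T$, so Corollary \ref{criterion} applies.
\end{proof}

\section{Tree forcings adding a dominating $\kappa$-real}\label{dominating}

In this section we assume $\klk=\kappa$ and fix a bijection $\sigma\mapsto\q\sigma$ from $\klk$ to $\kappa$. We also fix a tree forcing $\IP$, a monotone $h:\klk\to\klk$, and a condition $T_0$ forcing that
\[
d:=\bigcup_{\sigma\subset\xg}h(\sigma)
\]
is a dominating $\kappa$-real.

The marks are placed as follows. After a marked node $\sigma$, we wait until $h$ has revealed the value $d(\q\sigma)$ and the length of the branch has reached that value. Then we place the next mark.

\begin{Def}
Define $K$ in $V$ by recursion on length: a node $\tau$ is marked iff, for every marked $\sigma\subset\tau$, the value $h(\tau)(\q\sigma)$ is defined and is at most $\len(\tau)$.
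\end{Def}

It is immediate that, in any extension by a generic filter containing $T_0$,
\begin{equation}\label{growth}
d(\q\sigma)\le\|\tau\|\qquad\text{whenever $\sigma\subset\tau\subset\xg$ and $\sigma,\tau$ are marked.}
\end{equation}

\begin{Lem}\label{cofinal}
$T_0$ forces that $\xg$ has marked initial segments of arbitrarily large length below $\kappa$.
\end{Lem}

\begin{proof}
Suppose that all marked initial segments of $\xg$ are contained in some $\rho\subset\xg$. Since $\rho\in V$, the codes $\q\sigma$ for $\sigma\subseteq\rho$ are bounded below $\kappa$. As $d$ has length $\kappa$, they all lie in the domain of $h(\rho')$ for some $\rho'\subset\xg$. Take $\tau\subset\xg$ longer than $\rho$ and $\rho'$, with $\len(\tau)\ge\|h(\rho')\|$. Every marked $\sigma\subset\tau$ is contained in $\rho$, so $h(\tau)(\q\sigma)=h(\rho')(\q\sigma)\le\len(\tau)$. Thus $\tau$ is marked, a contradiction.
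\end{proof}

Domination is used only in the following lemma.

\begin{Lem}\label{remove}
Every $T\le T_0$ contains a $K$-Laver set.
\end{Lem}

\begin{proof}
Suppose not. Then each nonempty $B\subseteq T\cap K$ has an element whose $K$-successors in $B$ have norms bounded below $\kappa$. Working in $V$ and starting from $T\cap K$, remove such elements one at a time, transfinitely, until nothing is left. The order of removal is a well-ordering $\prec$ of $T\cap K$. Recording the bounds gives $g\in\kk\cap V$ such that, for $\sigma,\tau\in T\cap K$,
\begin{equation}\label{bound}
\|\tau\|<g(\q\sigma)\qquad\text{whenever $\tau$ is a $K$-successor of $\sigma$ and $\sigma\prec\tau$.}
\end{equation}

Now force below $T$. Choose $\alpha_0<\kappa$ with $g(\alpha)\le d(\alpha)$ for all $\alpha>\alpha_0$. By the regularity of $\kappa$ in $V$, there is $\beta<\kappa$ such that every node of length greater than $\beta$ has code greater than $\alpha_0$.

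Consider the marked initial segments of $\xg$ of length greater than $\beta$. They belong to $T$, and by Lemma \ref{cofinal} they are cofinal in $\xg$. Let $\sigma$ be the $\prec$-least of them, and let $\tau$ be the next marked node along $\xg$. Then $\tau$ is a $K$-successor of $\sigma$ and $\sigma\prec\tau$. By \eqref{bound} and \eqref{growth},
\[
\|\tau\|<g(\q\sigma)\le d(\q\sigma)\le\|\tau\|,
\]
which is absurd.
\end{proof}

\begin{Thm}[Main Theorem 3]\label{main3}
Assume $\klk=\kappa$. Let $\IP$ be a tree forcing, and let $f$ be given by a monotone map $h:\klk\to\klk$ of the ground model. If $T_0\in\IP$ forces that $f(\xg)$ is a dominating $\kappa$-real, then $T_0$ forces that there is a Cohen $\kappa$-real.
\end{Thm}

\begin{proof}
Combine Lemma \ref{remove} with Corollary \ref{criterion}.
\end{proof}

The pre-continuous maps of \cite{KKLW} are monotone by definition, so this contains \cite[Theorem 5.10]{KKLW}, where $\IP$ is also assumed to be ${<}\kappa$-distributive.

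The proof depends on each value of $d$ being decided by one of $\kappa$ many nodes, and on conditions being closed under unions of $\omega$-chains of nodes. It therefore does not answer \cite[Question 5.1]{KKLW}, which asks whether the conclusion holds for arbitrary ${<}\kappa$-distributive, or at least ${<}\kappa$-closed, forcings that add a dominating $\kappa$-real.

\end{document}
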